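\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\iQ}{\int_{\Omega_T}}
\newcommand{\iO}{\int_{\Omega}}

\title{Global weak solutions of the Lowengrub--Truskinovsky model\\ through an Allen--Cahn regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions, in three space dimensions, of the quasi-incompressible Navier--Stokes/Cahn--Hilliard model of Lowengrub and Truskinovsky. We keep the original square-gradient energy and allow a logarithmic potential, any density ratio and finite-energy data. The global results known to us either strengthen the gradient energy or neglect inertia. The square root of the specific volume obeys a scalar version of the transport equation for a deformation gradient. We regularize this equation with the Allen--Cahn term that Agosti, Colli, Garcke and Rocca introduced in viscoelasticity. The momentum balance controls the dual variable uniformly, so the regularization can be removed. For a degenerate mobility and Navier boundary conditions the solution involves no defect measure. For a positive mobility the pressure may contain a measure carried by the pure phases. We prove that this measure cannot be omitted for the logarithmic potential, and that under Navier conditions it vanishes for sufficiently singular potentials.
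\end{abstract}

\section{Introduction}
Phase field models for two incompressible fluids of different densities fall into two families. The volume-averaged velocity is solenoidal and leads to the model of Abels, Garcke and Gr\"un \cite{AGG}, whose global weak solutions were constructed in \cite{ADG1,ADG2}. The mass-averaged velocity leads to the earlier model of Lowengrub and Truskinovsky \cite{LT}. It keeps the classical balances of mass and momentum, but its velocity is not solenoidal and its pressure enters the chemical potential. The two families are compared in \cite{tE}.

To our knowledge, the existence of global weak solutions for the Lowengrub--Truskinovsky model has remained open. The density is a rational function of the concentration $c$, so $c$ must be confined, and the square-gradient energy does not confine it. A singular potential does. However, the usual estimates for its derivative and for $\Delta c$ start from the chemical potential. Here they meet the pressure, which contains the time derivative of the velocity.

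The closest earlier result is due to Abels \cite{A09}. He obtained global weak solutions, with Navier boundary conditions, after replacing $|\nabla c|^2$ by $|\nabla c|^q$ with $q$ larger than the dimension. A fractional energy of high order plays the same role for a related model in \cite{FFLW}. For the square gradient, strong solutions are known for short times \cite{A12}, and weak solutions are known for a quasi-stationary model with mass transfer \cite{AGW}. Mixtures without capillarity are studied in \cite{FLM,Dr}. Eliminating the pressure gives a Korteweg system, but its viscosity lacks the special form required in \cite{BDL}. Recent results on Korteweg systems concern dissipative solutions \cite{BLS} or a relaxed capillarity \cite{OW}.

Our approach comes from a different problem. Agosti, Colli, Garcke and Rocca \cite{ACGR} add to the transport equation for a deformation gradient a multiple of its dual variable, that is, of the variational derivative of an energy with a gradient term. They write the elastic force through the same variable. The energy law then survives a Galerkin projection and bounds the dual variable in $L^2$, and elliptic regularity gives compactness. We observe that the Lowengrub--Truskinovsky model has exactly this structure in the unknown $\sigma=\rho^{-1/2}$. In \cite{ACGR} the regularization is part of the model, whereas we must remove it. This is possible because every variation of $\sigma$ that preserves the total mass is generated by a velocity field. The momentum equation can therefore be solved for the dual variable.

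The system under study is
\begin{equation}\label{LT}
\begin{cases}
\partial_t(\rho\vv)+\diver(\rho\vv\otimes\vv)-\diver\mathbf S+\nabla p=-\diver(\rho\nabla c\otimes\nabla c)+\rho\ff,\\
\partial_t\rho+\diver(\rho\vv)=0,\\
\rho(\partial_tc+\vv\cdot\nabla c)=\diver(m(c)\nabla\mu),\\
\mu=\beta p+\Phi'(c)-\rho^{-1}\diver(\rho\nabla c),\qquad \rho=(\alpha+\beta c)^{-1}.
\end{cases}
\end{equation}
Here $\vv$ is the velocity, $p$ the pressure, $c\in[-1,1]$ the difference of the mass fractions, $\mu$ the chemical potential and $\ff$ a body force. The pure fluids have densities $(\alpha\pm\beta)^{-1}$. The viscous stress is $\mathbf S$, the mobility is $m$, and the interface parameter is set to one. The main example of a potential is
\begin{equation}\label{log}
\Phi(r)=\tfrac\theta2\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)-\tfrac{\theta_c}2r^2,\qquad\theta>0 .
\end{equation}
The new results are these.
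\begin{itemize}
\item For a positive mobility, with no-slip or Navier conditions, there is a global weak solution. Its pressure may contain a measure on $\{c=\pm1\}$. Under Navier conditions this measure vanishes for potentials such as $(1-r^2)^{-k}$ with $k>3/2$ (Theorem \ref{thm:pos}).
\item For a degenerate mobility such as $1-r^2$, with the potential \eqref{log} and Navier conditions, there is a global weak solution with no defect measure (Theorem \ref{thm:deg}).
\item For \eqref{log} and a constant mobility, existence is false if the measure is omitted (Theorem \ref{thm:imp}).
\end{itemize}

Several other tools are borrowed. Dividing the momentum equation by the density to reach the pressure is used in \cite{A09}. Test fields with prescribed divergence are standard for compressible flow \cite{Lions}. Testing with a gradient of the density goes back to \cite{BDL}, and a cubic damping is used in the approximation of \cite{VY}. The $L^1$ bound for the potential follows \cite{KNP}, and our formulation for degenerate mobility is modelled on \cite{EG,ADG2}. Measure-valued reactions occur for the inertial Cahn--Hilliard equation in \cite{SS} and for mixtures without capillarity in \cite{Dr}.

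Section 2 fixes the notation. Section 3 reformulates the model and states the existence theorems, which are proved in Section 4. Section 5 shows that the measure is necessary, and Section 6 lists what remains open.

\section{Notation}
Let $\Omega\subset\mathbb R^3$ be a bounded domain with outer normal $\nn$, let $T>0$, and put $\Omega_T=\Omega\times(0,T)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\bar g$ for the mean of $g$ over $\Omega$, $e(\vv)$ for the symmetric gradient, and $D_t=\partial_t+\vv\cdot\nabla$. We abbreviate $L^r(0,T;X)$ by $L^rX$ and use the same symbols for scalar and vector valued spaces.

The velocity space is $\VV=H^1_0(\Omega)$ for the no-slip condition and $\VV=\{\ww\in H^1(\Omega):\ww\cdot\nn=0\}$ for the Navier condition. We also need
\begin{align*}
Y&=\{g\in L^\infty(\Omega_T)\cap L^\infty H^1:\ \partial_tg\in L^2L^{3/2}\},\\
\mathcal T&=\{\ww\in L^2\VV\cap L^4(\Omega_T):\ \partial_t\ww\in L^{4/3}(\Omega_T),\ \ww=0\text{ near }t=T\},\\
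\mathcal S&=\mathcal T\cap C^\infty(\overline{\Omega_T}).
\end{align*}
The space $Y$ is an algebra, and its bounded sets are relatively compact in $C([0,T];L^4)$ \cite{Simon}. Elements of $\mathcal T$ lie in $C([0,T];L^2)$, since $\frac d{dt}\|\ww\|^2=2\iO\ww\cdot\partial_t\ww$. Constants $C$ do not depend on the approximation parameters unless we say so.

\section{Model derivation}
We supplement \eqref{LT} with initial data $(\vv_0,c_0)$, with $\partial_\nn c=m\,\partial_\nn\mu=0$ on $\partial\Omega$, and with one of the conditions
\[
\vv=0\quad\text{(no-slip)},\qquad\qquad \vv\cdot\nn=0,\ \ (\mathbf S\nn)_{\rm tan}+\kappa\vv=0\quad\text{(Navier)}.
\]
The stress is $\mathbf S=2\nu(c)e(\vv)+\eta(c)(\diver\vv)\mathbf I$. The viscous form and the energy are
\[
a(c;\vv,\ww)=\iO\mathbf S:\nabla\ww+\kappa\int_{\partial\Omega}\vv\cdot\ww,\qquad
\mathcal E(\vv,c)=\iO\rho\Big(\tfrac12|\vv|^2+\tfrac12|\nabla c|^2+\Phi(c)\Big).
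\]
Define
\[
\sigma=\sqrt{\alpha+\beta c},\qquad \lambda=\frac4{\beta^2},\qquad W(s)=s^{-2}\,\Phi\Big(\frac{s^2-\alpha}\beta\Big),\qquad s\in I=(\sigma_-,\sigma_+),
\]
where $\sigma_\pm=\sqrt{\alpha\pm\beta}$. Then $\rho=\sigma^{-2}$, $\rho\nabla c\otimes\nabla c=\lambda\nabla\sigma\otimes\nabla\sigma$ and $\rho\Phi(c)=W(\sigma)$. The dual variable of $\sigma$ is
\[
M=-\lambda\Delta\sigma+W'(\sigma).
\]
With $\Phi$ and its derivatives evaluated at $(s^2-\alpha)/\beta$, differentiation gives
\begin{equation}\label{Wid}
W'=\frac{2}{\beta s}\Phi'-\frac2{s^3}\Phi,\qquad W+\frac s2W'=\frac{\Phi'}\beta,\qquad (s^3W')'=\lambda s^3\Phi''.
\end{equation}
We abbreviate
\[
\mathcal L(c)=\rho^{-1}\diver(\rho\nabla c)=\Delta c-\beta\rho|\nabla c|^2=\tfrac2\beta(\sigma\Delta\sigma-|\nabla\sigma|^2).
\]
Since $M\nabla\sigma=-\lambda\diver(\nabla\sigma\otimes\nabla\sigma)+\nabla(\frac\lambda2|\nabla\sigma|^2+W)$, we obtain
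\begin{equation}\label{force}
M\nabla\sigma+\tfrac12\nabla(\sigma M)=-\diver(\rho\nabla c\otimes\nabla c)+\beta^{-1}\nabla\big(\Phi'(c)-\mathcal L(c)\big).
\end{equation}
The continuity equation is equivalent to $\beta\rho D_tc=\diver\vv$. Eliminating $p$, we see that \eqref{LT} becomes
\begin{equation}\label{dual}
\begin{cases}
\partial_t(\rho\vv)+\diver(\rho\vv\otimes\vv)-\diver\mathbf S+\beta^{-1}\nabla\mu=M\nabla\sigma+\frac12\nabla(\sigma M)+\rho\ff,\\
\partial_t\sigma+\vv\cdot\nabla\sigma-\frac12\sigma\diver\vv=0,\\
M=-\lambda\Delta\sigma+W'(\sigma),\\
\diver\vv=\beta\diver(m(c)\nabla\mu).
\end{cases}
\end{equation}
The first three lines have the form of the elastic part of the system in \cite{ACGR}, with the scalar $\sigma$ in place of the deformation gradient and with no relaxation term.

Our hypotheses are as follows.
\begin{itemize}
\item[\bf A0] $\partial\Omega$ is smooth, $\alpha>\beta>0$ and $\kappa\ge0$.
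\item[\bf A1] $\nu,\eta\in C([-1,1])$, with $\nu>0$ and $2\nu+3\eta>0$.
\item[\bf A2] $\Phi\in C^2(-1,1)$. As $r\to\pm1$, $\Phi'(r)\to\pm\infty$ and $\Phi''(r)/|\Phi'(r)|\to+\infty$. The values $\Phi(\pm1)\in(-\infty,+\infty]$ are defined as limits.
\item[\bf A3] $m\in C^1([-1,1])$, and one of the following holds.
\begin{itemize}
\item[(a)] $m>0$ on $[-1,1]$.
\item[(b)] $m>0$ on $(-1,1)$, $m(\pm1)=0$, and $m\Phi''$ has a continuous extension to $[-1,1]$ which is positive at $\pm1$.
\end{itemize}
\item[\bf A4] $\vv_0\in L^2(\Omega)$, $\ff\in L^2(\Omega_T)$, $c_0\in H^1(\Omega)$, $|c_0|\le1$, $\Phi(c_0)\in L^1(\Omega)$, and $c_0$ is not identically $1$ or $-1$.
\end{itemize}

\begin{rem}\label{rem:A}
The condition $\alpha>\beta>0$ only says that the two densities are positive and different, with $c=1$ in the lighter fluid. The potential \eqref{log} satisfies \textbf{A2}, and together with $m=1-r^2$ it satisfies \textbf{A3}(b). We fix $C_0$ with $\Phi+C_0\ge1$ and $\Phi''+C_0\ge1$. In both cases of \textbf{A3},
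\begin{equation}\label{mPhi}
1/m\le C(\Phi''+C_0).
\end{equation}
Since $\Phi'$ is monotone near $\pm1$, we have $|\Phi|=o(|\Phi'|)$ there. By \eqref{Wid}, $1+|W'|$ is comparable to $1+|\Phi'|$, and $W'\to\pm\infty$ at $\sigma_\pm$. Also $W''=\lambda\Phi''-3W'/s\ge-C_1$ for some $C_1\ge0$.
\end{rem}

\begin{defn}
A triple $(\vv,c,\JJ)$ is \emph{admissible} if $\vv\in L^\infty L^2\cap L^2\VV$, $c\in Y$, $|c|\le1$, $c(0)=c_0$, $\JJ\in L^2(\Omega_T)$, and for a.e.\ $t$
\begin{gather}
\partial_t\rho+\diver(\rho\vv)=0\ \text{ a.e.},\qquad \iO\rho D_tc\,\phi=\iO\JJ\cdot\nabla\phi\quad\text{for all }\phi\in H^1(\Omega),\label{mass}\\
\mathcal E(\vv(t),c(t))+\int_0^t\Big(a(c;\vv,\vv)+\iO\frac{|\JJ|^2}{m(c)}\Big)\le\mathcal E(\vv_0,c_0)+\int_0^t\!\!\iO\rho\ff\cdot\vv.\label{energy}
\end{gather}
Where $m(c)=0$ we require $\JJ=0$ and read the quotient as zero.
\end{defn}

All terms of the momentum equation other than the pressure are collected in
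\[
\mathcal R(\ww)=-\iQ\rho\vv\cdot D_t\ww-\iO\rho_0\vv_0\cdot\ww(0)+\int_0^Ta(c;\vv,\ww)-\iQ\big(\rho\nabla c\otimes\nabla c:\nabla\ww+\rho\ff\cdot\ww\big).
\]
Thus \eqref{LT}$_1$ reads $\mathcal R(\ww)=\langle p,\diver\ww\rangle$. We can now state the existence results.

\begin{thm}\label{thm:pos}
Assume \textbf{A0}--\textbf{A4} with \textbf{A3}(a), and either boundary condition. There are an admissible triple, a function $\mu\in L^2H^1$ and finite nonnegative measures $\xi^\pm$ on $\overline{\Omega_T}$ with the following properties.
\begin{itemize}
\item[(i)] $\JJ=-m(c)\nabla\mu$, $|c|<1$ a.e., and $\Phi'(c)\in L^1(\Omega_T)$.
\item[(ii)] The momentum equation holds with $\beta p=\mu-\Phi'(c)+\mathcal L(c)-\xi$, where $\xi=\xi^+-\xi^-$. That is, for all $\ww\in\mathcal S$,
\begin{equation}\label{mom}
\beta\mathcal R(\ww)=\iQ\big(\mu-\Phi'(c)-\beta\rho|\nabla c|^2\big)\diver\ww-\iQ\nabla c\cdot\nabla\diver\ww-\int\diver\ww\,d\xi .
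\end{equation}
\item[(iii)] The measure $\xi^\pm$ is carried by $\{c=\pm1\}$, in the sense that $\int(1\mp\zeta_j)\,d\xi^\pm\to0$ for every sequence $\zeta_j\in C(\overline{\Omega_T})$ that is bounded in $Y$ and converges to $c$ in $L^2H^1$.
\end{itemize}
For the Navier condition, also $c\in L^2H^2$. If in that case, for some $s\in[1,5/3)$,
\begin{equation}\label{strong}
|\Phi'|\le C(\Phi+C_0)^s\qquad\text{and}\qquad|\Phi'|^2\le C(\Phi+C_0)(\Phi''+C_0),
\end{equation}
then $\xi^+=\xi^-=0$.
\end{thm}

\begin{rem}
Extend $c$ by reflection and mollify it. This gives a sequence as in (iii) with values in $[-1,1]$. A subsequence tends to $c$ Lebesgue-a.e.\ and to $\pm1$ $\xi^\pm$-a.e. Hence the measures are singular, and they vanish on every open set where $c$ stays away from $\pm1$. Condition \eqref{strong} holds for $(1-r^2)^{-k}$ plus a smooth function if $k>3/2$.
\end{rem}

\begin{thm}\label{thm:deg}
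Assume \textbf{A0}--\textbf{A4} with \textbf{A3}(b), and the Navier condition. There is an admissible triple with $c\in L^2H^2$ and $\partial_\nn c=0$ such that
\begin{gather}
\mathcal R(\ww)=0\qquad\text{for all }\ww\in\mathcal S\text{ with }\diver\ww=0,\label{sol}\\
\iQ\JJ\cdot\ph=\beta\mathcal R(m(c)\ph)-\iQ(m\Phi'')(c)\nabla c\cdot\ph-\iQ\mathcal L(c)\diver(m(c)\ph)\qquad\text{for all }\ph\in\mathcal S.\label{flux}
\end{gather}
\end{thm}

\begin{rem}
By \eqref{sol}, the momentum equation holds with a distribution $p$, as for incompressible flow. Identity \eqref{flux} is the law $\JJ=-m(c)\nabla(\beta p+\Phi'(c)-\mathcal L(c))$, with $m(c)\nabla p$ evaluated from the momentum equation. Each term makes sense because $D_tc\in L^2(\Omega_T)$ and, by \eqref{GN} below, $\nabla c\in L^4(\Omega_T)$.
\end{rem}

\subsection{Preliminary lemmas}
The first lemma collects standard facts; see \cite{Nir,Galdi}.
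\begin{lem}\label{lem:std}
For $g\in H^2(\Omega)$,
\begin{equation}\label{GN}
\|g\|_{L^\infty}^2+\|\nabla g\|_{L^3}^2\le C\|g\|_{H^1}\|g\|_{H^2},\qquad \|\nabla g\|_{L^4}^2\le C\|g\|_{L^\infty}\|g\|_{H^2}.
\end{equation}
If $\partial_\nn g=0$, then $\|g\|_{H^2}\le C(\|g\|+\|\Delta g\|)$. There is a linear operator $\mathcal B$, bounded from $L^r(\Omega)$ to $W^{1,r}_0(\Omega)$ for all $1<r<\infty$, with $\diver\mathcal Bg=g-\bar g$.
\end{lem}

\begin{lem}\label{lem:cpt}
Let $\mathbf u_n$ be bounded in $L^2W^{1,3/2}$, and let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the closed span of $\ww_1,\ww_2,\dots$. Suppose that for each $j$ the derivative of $\iO\mathbf u_n\cdot\ww_j$ is bounded in $L^1(0,T)$ for large $n$. Then $\Pi\mathbf u_n$ is relatively compact in $L^2(\Omega_T)$.
\end{lem}
\begin{proof}
Let $\Pi_N$ project onto the span of $\ww_1,\dots,\ww_N$. The sequence $\Pi_N\mathbf u_n$ is relatively compact because $W^{1,1}(0,T)$ embeds compactly in $L^2(0,T)$. Since $W^{1,3/2}$ embeds compactly in $L^2$, we have $\Pi_N\to\Pi$ in the norm of operators from $W^{1,3/2}$ to $L^2$.
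\end{proof}

\begin{lem}\label{lem:null}
If $\vv\in H^1(\Omega)$, $\vv\cdot\nn=0$ and $g\in H^2(\Omega)$, then
\[
\Big|\iO\big((\vv\cdot\nabla)\vv-\vv\diver\vv\big)\cdot\nabla g\Big|\le C\|g\|_{L^\infty}\|\vv\|_{H^1}^2 .
\]
\end{lem}
\begin{proof}
By density we may take $\vv$ smooth. The field in parentheses has divergence $\nabla\vv:\nabla\vv^T-(\diver\vv)^2$ and normal trace $-\vv\cdot(\vv\cdot\nabla)\nn$. Integrate by parts and use the trace theorem.
\end{proof}

\section{Existence result of a global weak solution}
Let $\gamma\in(0,1)$ and $m_\gamma=m+\gamma$. Following \cite{ACGR}, we add $\gamma M$ to the transport equation:
\begin{equation}\label{reg}
\partial_t\sigma+\vv\cdot\nabla\sigma-\tfrac12\sigma\diver\vv+\gamma M=0,\qquad M=-\lambda\Delta\sigma+W'(\sigma),\qquad\partial_\nn\sigma=0 .
\end{equation}
This creates the mass source
\begin{equation}\label{q}
q:=\partial_t\rho+\diver(\rho\vv)=2\gamma\sigma^{-3}M .
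\end{equation}
We determine $\mu$, with $\bar\mu=0$, from
\begin{equation}\label{mu}
\iO m_\gamma(c)\nabla\mu\cdot\nabla\phi=\beta^{-1}\iO\vv\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
In the momentum equation we compensate for $q$ and add a cubic damping:
\begin{multline}\label{regmom}
-\iQ\rho\vv\cdot D_t\ww-\iO\rho_0\vv_0\cdot\ww(0)+\int_0^Ta(c;\vv,\ww)\\
+\iQ\big(\gamma|\vv|^2\vv-\tfrac12q\vv+\beta^{-1}\nabla\mu-\rho\ff\big)\cdot\ww=\iQ M\big(\nabla\sigma\cdot\ww-\tfrac12\sigma\diver\ww\big).
\end{multline}
We first solve this system for fixed $\gamma$, and then let $\gamma\to0$.

\begin{lem}\label{lem:reg}
There is a solution of \eqref{reg}--\eqref{regmom}, for all $\ww\in\mathcal T$, with $\sigma(0)=\sigma_0:=\sqrt{\alpha+\beta c_0}$ and $\sigma\in I$ a.e. It satisfies
\begin{gather*}
\vv\in L^\infty L^2\cap L^2\VV\cap L^4(\Omega_T),\qquad\sigma\in L^\infty H^1\cap L^2H^2,\qquad\mu\in L^2H^1,\\
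\partial_t\sigma,\ M,\ W'(\sigma)\in L^2(\Omega_T),\qquad\nabla\sigma\in L^4(\Omega_T),
\end{gather*}
and, for a.e.\ $t$,
\begin{equation}\label{regen}
\mathcal E(\vv(t),c(t))+\int_0^t\!\Big(a(c;\vv,\vv)+\iO\big(m_\gamma|\nabla\mu|^2+\gamma M^2+\gamma|\vv|^4\big)\Big)\le\mathcal E(\vv_0,c_0)+\int_0^t\!\!\iO\rho\ff\cdot\vv .
\end{equation}
\end{lem}
The proof occupies the next two subsections. Their constants may depend on $\gamma$.

\subsection{Faedo--Galerkin approximation scheme}
The function $W_0=W+\frac{C_1}2s^2$ is convex on $I$. Extend it by its limits at $\sigma_\pm$ and by $+\infty$ outside $\bar I$. Let $W_{0,\delta}$ be its Moreau--Yosida approximation, and set $W_\delta=W_{0,\delta}-\frac{C_1}2s^2$. Then $W_\delta'$ is Lipschitz, $W_\delta''\ge-C_1$, and $W_\delta\uparrow W$ on $\bar I$. For small $\delta$, also $W_\delta(s)\ge s^2-C$.

Until $\sigma$ is known to lie in $I$, we use truncated coefficients. We put $\rho=\tau(\sigma)^{-2}$, where $\tau:\mathbb R\to[\sigma_-/2,2\sigma_+]$ is smooth, Lipschitz and equal to the identity on $\bar I$. In $\nu$, $\eta$ and $m$ we truncate $c=(\sigma^2-\alpha)/\beta$ to $[-1,1]$.

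Let $P_k$ be the projection onto the first $k$ Neumann eigenfunctions. Choose linearly independent fields $\ww_j\in\VV\cap L^\infty$ with dense span in $\VV$. We seek $\sigma_k(t)$ in the range of $P_k$ and $\vv_k(t)$ in the span of $\ww_1,\dots,\ww_k$ such that
\[
\partial_t\sigma_k+P_k\big(\vv_k\cdot\nabla\sigma_k-\tfrac12\sigma_k\diver\vv_k\big)+\gamma M_k=0,\qquad M_k=-\lambda\Delta\sigma_k+P_kW_\delta'(\sigma_k),
\]
and, for $j\le k$,
\begin{multline}\label{gal}
\frac d{dt}\iO\rho_k\vv_k\cdot\ww_j-\iO\rho_k\vv_k\otimes\vv_k:\nabla\ww_j+a(c_k;\vv_k,\ww_j)\\
+\iO\big(\gamma|\vv_k|^2\vv_k-\tfrac12q_k\vv_k+\beta^{-1}\nabla\mu_k-\rho_k\ff\big)\cdot\ww_j=\iO M_k\big(\nabla\sigma_k\cdot\ww_j-\tfrac12\sigma_k\diver\ww_j\big).
\end{multline}
Here $q_k:=\partial_t\rho_k+\diver(\rho_k\vv_k)$, and $\mu_k$ solves \eqref{mu}. The initial values are the $L^2$ projections of $\sigma_0$ and $\vv_0$. The quantities $M_k$, $\partial_t\sigma_k$, $q_k$ and $\mu_k$ are continuous functions of $(\vv_k,\sigma_k)$, and the mass matrix is positive definite. Carath\'eodory's theorem gives a local solution.

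\subsection{A priori estimates}
Test \eqref{gal} with $\vv_k$, the transport equation with $M_k$, and \eqref{mu} with $\mu_k$. The coupling terms cancel, and
\begin{multline*}
\frac d{dt}\iO\Big(\tfrac12\rho_k|\vv_k|^2+\tfrac\lambda2|\nabla\sigma_k|^2+W_\delta(\sigma_k)\Big)+a(c_k;\vv_k,\vv_k)\\
+\iO\big(m_\gamma|\nabla\mu_k|^2+\gamma M_k^2+\gamma|\vv_k|^4\big)=\iO\rho_k\ff\cdot\vv_k .
\end{multline*}
For fixed $\delta$, the initial energies converge to a limit which is at most $\mathcal E(\vv_0,c_0)$. By the inequalities of Gronwall and Korn, the solution exists on $[0,T]$. Moreover, for large $k$ we have bounds independent of $k$ and $\delta$ for
\[
\vv_k\text{ in }L^\infty L^2\cap L^2\VV\cap L^4(\Omega_T),\quad\sigma_k\text{ in }L^\infty H^1,\quad M_k\text{ in }L^2(\Omega_T),\quad\mu_k\text{ in }L^2H^1 .
\]
Testing the equation for $M_k$ with $-\Delta\sigma_k$ gives
\[
\lambda\|\Delta\sigma_k\|^2\le\|M_k\|\|\Delta\sigma_k\|+C_1\|\nabla\sigma_k\|^2 ,
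\]
so $\sigma_k$ is bounded in $L^2H^2$. By \eqref{GN},
\[
\|\partial_t\sigma_k\|+\|q_k\|\le C\|\vv_k\|_{H^1}(1+\|\sigma_k\|_{H^2})^{1/2}+C\|M_k\| ,
\]
and the right side is bounded in $L^{4/3}(0,T)$. Hence $\sigma_k$ is relatively compact in $C([0,T];L^2)\cap L^2H^1\cap L^2L^\infty$. The momentum $\rho_k\vv_k$ is bounded in $L^2W^{1,3/2}$, and \eqref{gal} verifies the hypothesis of Lemma \ref{lem:cpt}. A subsequence of $\vv_k$ therefore converges in $L^2(\Omega_T)$, and so in $L^4L^2$.

We can now let $k\to\infty$ in all equations. In particular, $q_k\vv_k\cdot\ww_j$ is the product of a sequence converging weakly in $L^{4/3}L^2$ and one converging strongly in $L^4L^2$. The limit inherits all the bounds, so the same argument lets $\delta\to0$.

In this second limit, $W_{0,\delta}'(\sigma_\delta)=M_\delta+\lambda\Delta\sigma_\delta+C_1\sigma_\delta$ is bounded in $L^2(\Omega_T)$ and $\sigma_\delta$ converges strongly. The weak limit therefore belongs to $\partial W_0(\sigma)$ a.e.\ \cite{Brezis}. Since $\partial W_0$ is empty outside $I$, we get $\sigma\in I$ a.e., and the truncations are inactive. Equations \eqref{reg}--\eqref{mu} follow, and \eqref{regen} follows by lower semicontinuity.

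As $\sigma$ is bounded, \eqref{GN} gives $\nabla\sigma\in L^4(\Omega_T)$. Then \eqref{reg} gives $\partial_t\sigma\in L^2(\Omega_T)$. Every term of \eqref{regmom} is now continuous in the norms that define $\mathcal T$. Mollification in time and the density of the span of the $\ww_j$ extend \eqref{regmom} to all $\ww\in\mathcal T$. This proves Lemma \ref{lem:reg}.

\subsection{Two forms of the momentum equation}
From now on the constants are independent of $\gamma$. Inequality \eqref{regen} and equation \eqref{reg} give
\begin{multline}\label{unif}
\|\vv\|_{L^\infty L^2\cap L^2H^1}+\|\sigma\|_Y+\|\Phi(c)\|_{L^\infty L^1}\\
+\|\sqrt{m_\gamma}\nabla\mu\|_{L^2(\Omega_T)}+\gamma^{1/2}\|M\|_{L^2(\Omega_T)}+\gamma^{1/4}\|\vv\|_{L^4(\Omega_T)}\le C .
\end{multline}
Consequently the remainders
\[
\mathbf r_1=\gamma|\vv|^2\vv-\gamma\sigma^{-3}M\vv,\qquad \mathbf r_2=\gamma\sigma^2|\vv|^2\vv+\gamma\sigma^{-1}M\vv
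\]
have norm at most $C\gamma^{1/4}$ in $L^{4/3}(\Omega_T)$.

\begin{lem}
For $\ww\in\mathcal T$, with $\mathcal R$ formed from the regularized solution,
\begin{equation}\label{S}
\beta\mathcal R(\ww)+\beta\iQ\mathbf r_1\cdot\ww=\iQ\big(\mu-\Phi'(c)+\mathcal L(c)\big)\diver\ww .
\end{equation}
For $\ph\in\mathcal T$ vanishing near $t=0$,
\begin{multline}\label{D}
-\frac12\iQ\sigma^3M\diver\ph=-\iQ\vv\cdot\partial_t\ph+\int_0^Ta(c;\vv,\sigma^2\ph)\\
+\iQ\big((\vv\cdot\nabla)\vv+\beta^{-1}\sigma^2\nabla\mu+\mathbf r_2-\ff\big)\cdot\ph .
\end{multline}
\end{lem}
\begin{proof}
For a.e.\ $t$ we have $\sigma\in H^2$ and $W(\sigma),W'(\sigma)\in L^2$. Truncation shows that $\nabla W(\sigma)=W'(\sigma)\nabla\sigma$. Since $\partial_\nn\sigma=\ww\cdot\nn=0$, identity \eqref{force} can be tested with $\ww$ without boundary terms. This turns \eqref{regmom} into \eqref{S}.

For \eqref{D}, take $\ww=\sigma^2\ph$ in \eqref{regmom}. This field is in $\mathcal T$ because $\nabla\sigma\in L^4(\Omega_T)$ and $\partial_t\sigma\in L^2(\Omega_T)$. We have
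\[
\nabla\sigma\cdot\ww-\tfrac12\sigma\diver\ww=-\tfrac12\sigma^3\diver\ph,\qquad
\rho D_t\ww=D_t\ph+(\diver\vv-2\gamma\sigma^{-1}M)\ph .
\]
It remains to integrate $\vv\cdot(\vv\cdot\nabla)\ph$ by parts and to use \eqref{q}.
\end{proof}

Below, $\chi\in C_c^\infty(0,T)$ denotes cut-off functions with $0\le\chi\uparrow1$ and $\|\chi'\|_{L^1}\le2$.

\subsection{Higher order regularity for $\sigma$}
\begin{lem}\label{lem:H2}
For the Navier condition, in both cases of \textbf{A3},
\[
X:=\iQ\Big(|\Delta\sigma|^2+(\Phi''(c)+C_0)|\nabla\sigma|^2\Big)\le C .
\]
\end{lem}
\begin{proof}
Let $G(s)=s^3W'(s)$, so that $G(\sigma)\in L^2(\Omega_T)$. Truncate $\sigma$ to compact subintervals of $I$ in the argument of $G$ and integrate by parts. Since $G'=\lambda s^3\Phi''$ is bounded below, monotone convergence gives $-\iO G(\sigma)\Delta\sigma=\iO G'(\sigma)|\nabla\sigma|^2$. Thus $X$ is finite and
\begin{equation}\label{coer}
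-\frac12\iQ\sigma^3M\Delta\sigma=\frac\lambda2\iQ\sigma^3\big(|\Delta\sigma|^2+\Phi''(c)|\nabla\sigma|^2\big)\ge\frac XC-C .
\end{equation}

Let $\sigma_\ell=e^{\ell\Delta}\sigma$, with the Neumann heat semigroup. These functions are uniformly bounded. As $\ell\to0$, $\sigma_\ell\to\sigma$ in $L^2H^2$ and $\partial_t\sigma_\ell\to\partial_t\sigma$ in $L^2(\Omega_T)$. By \eqref{GN}, also $\nabla\sigma_\ell\to\nabla\sigma$ in $L^4(\Omega_T)$. The field $\ph=\chi\nabla\sigma_\ell$ is tangential and belongs to $\mathcal T$. In \eqref{D} we write
\[
-\iQ\vv\cdot\partial_t\ph=-\iQ\chi'\vv\cdot\nabla\sigma_\ell+\iQ\chi\diver\vv\,\partial_t\sigma_\ell .
\]
Let $\ell\to0$ and substitute $\partial_t\sigma$ from \eqref{reg}. We find
\begin{align*}
-\frac12\iQ\chi\sigma^3M\Delta\sigma={}&-\iQ\chi'\vv\cdot\nabla\sigma+\iQ\chi\diver\vv\,\big(\tfrac12\sigma\diver\vv-\gamma M\big)\\
&+\iQ\chi\big((\vv\cdot\nabla)\vv-\vv\diver\vv\big)\cdot\nabla\sigma+\int_0^T\chi\,a(c;\vv,\sigma^2\nabla\sigma)\\
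&+\iQ\chi\big(\beta^{-1}\sigma^2\nabla\mu+\mathbf r_2-\ff\big)\cdot\nabla\sigma .
\end{align*}
The first three terms on the right are bounded by \eqref{unif} and Lemma \ref{lem:null}. Lemma \ref{lem:std} gives
\[
\|\sigma^2\nabla\sigma\|_{L^2H^1}+\|\nabla\sigma\|_{L^4(\Omega_T)}^2\le C(1+X)^{1/2}.
\]
This bounds the viscous term and the terms with $\mathbf r_2$ and $\ff$ by $C(1+X)^{1/2}$. Finally, by \eqref{mPhi},
\[
\iQ|\nabla\mu||\nabla\sigma|\le\|\sqrt{m_\gamma}\nabla\mu\|_{L^2(\Omega_T)}\Big(\iQ\frac{|\nabla\sigma|^2}{m(c)}\Big)^{1/2}\le CX^{1/2}.
\]
Letting $\chi\uparrow1$ and using \eqref{coer}, we obtain $X\le C(1+X)^{1/2}$.
\end{proof}

\subsection{Dual estimates}
\begin{lem}\label{lem:dual}
Assume \textbf{A3}(a), with either boundary condition. For small $\gamma$ we have $\|\Phi'(c)\|_{L^1(\Omega_T)}\le C$, and every $h\in Y$ satisfies
\begin{equation}\label{Mh}
\Big|\iQ Mh-2\iQ\vv\cdot\mathcal B\,\partial_t(\sigma^{-3}h)\Big|\le C\|h\|_{L^\infty L^4}.
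\end{equation}
\end{lem}
\begin{proof}
Let $g\in Y$ and take $\ph=\chi\mathcal Bg$ in \eqref{D}. Since $W^{1,4}\subset L^\infty$,
\[
\|\ph\|_{L^\infty(\Omega_T)}+\|\sigma^2\ph\|_{L^\infty H^1}\le C\|g\|_{L^\infty L^4}.
\]
The fields $(\vv\cdot\nabla)\vv$, $\nabla\mu$, $\mathbf r_2$ and $\ff$ are bounded in $L^1(\Omega_T)$. Letting $\chi\uparrow1$, we get
\begin{equation}\label{Mg}
\Big|\iQ\sigma^3M(g-\bar g)-2\iQ\vv\cdot\mathcal B\,\partial_tg\Big|\le C\|g\|_{L^\infty L^4}.
\end{equation}
The second integral is at most $C\|\partial_tg\|_{L^2L^{3/2}}$ in absolute value, because $W^{1,3/2}\subset L^2$.

Choose $g=-\rho$, and put $h_0=\sigma^3(\bar\rho-\rho)$. Then $|\iQ Mh_0|\le C$ and $|\iQ\nabla\sigma\cdot\nabla h_0|\le C$, so $\iQ W'(\sigma)h_0\le C$. By \eqref{q} and \eqref{unif}, $|\bar\rho(t)-\bar\rho_0|\le C\gamma^{1/2}$. By \textbf{A4}, $\bar\rho_0$ lies strictly between $\sigma_+^{-2}$ and $\sigma_-^{-2}$. Hence, for small $\gamma$, we have $\pm h_0\ge1/C$ wherever $\sigma$ is close to $\sigma_\pm$. It follows that $W'(\sigma)h_0\ge|W'(\sigma)|/C-C$. Thus $W'(\sigma)$ and $\Phi'(c)$ are bounded in $L^1(\Omega_T)$.

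Consequently $\iO\sigma^3M=\iO(3\lambda\sigma^2|\nabla\sigma|^2+\sigma^3W'(\sigma))$ is bounded in $L^1(0,T)$. This controls the term with $\bar g$ in \eqref{Mg}. Taking $g=\sigma^{-3}h$ gives \eqref{Mh}.
\end{proof}

\subsection{Passage to the limit as $\gamma\to0$}
Let $\gamma_n\to0$ and index the solutions by $n$. Put $m_n=m_{\gamma_n}(c_n)$, $\widehat\JJ_n=-\sqrt{m_n}\nabla\mu_n$ and $\JJ_n=\sqrt{m_n}\,\widehat\JJ_n$. By \eqref{unif}, along a subsequence,
\begin{gather*}
\vv_n\overset*\rightharpoonup\vv\ \text{ in }L^\infty L^2\cap L^2\VV,\qquad c_n\to c\ \text{ in }C([0,T];L^4)\text{ and a.e.},\quad c\in Y,\\
\widehat\JJ_n\rightharpoonup\widehat\JJ,\qquad \JJ_n\rightharpoonup\JJ:=\sqrt{m(c)}\,\widehat\JJ,\qquad q_n\to0\qquad\text{in }L^2(\Omega_T).
\end{gather*}
The continuity equation follows from \eqref{q}, and it gives $\beta\rho D_tc=\diver\vv$. From \eqref{mu} we obtain
\begin{equation}\label{vol}
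\iO(\vv_n+\beta\JJ_n)\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The limit of \eqref{vol} is the second identity in \eqref{mass}. Inequality \eqref{energy} follows from \eqref{regen} by lower semicontinuity, after integration against a nonnegative function of time. So $(\vv,c,\JJ)$ is admissible. The rest of the proof depends on the mobility.

\subsubsection{Positive mobility: proof of Theorem \ref{thm:pos}}
Here $\mu_n\rightharpoonup\mu$ in $L^2H^1$ and $\JJ=-m(c)\nabla\mu$. Lemma \ref{lem:dual} and Fatou's lemma give $|c|<1$ a.e.\ and $\Phi'(c)\in L^1(\Omega_T)$. This is (i).

\emph{Strong convergence of $\vv_n$.} For smooth $\ww$, the condition $\partial_\nn c_n=0$ gives
\begin{equation}\label{Lweak}
\iO\mathcal L(c_n)\diver\ww=-\iO\nabla c_n\cdot\nabla\diver\ww-\beta\iO\rho_n|\nabla c_n|^2\diver\ww .
\end{equation}
By \eqref{S} and Lemma \ref{lem:dual}, the derivative of $\iO\rho_n\vv_n\cdot\ww$ is therefore bounded in $L^1(0,T)$ for each $\ww\in C_c^\infty(\Omega)$. Lemma \ref{lem:cpt} yields $\vv_n\to\vv$ in $L^2(\Omega_T)$.

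\emph{Strong convergence of $\nabla c_n$.} We claim that
\begin{equation}\label{key}
\iQ M_nh_n\to0\quad\text{whenever $h_n$ is bounded in $Y$ and $h_n\to0$ in $L^1(\Omega_T)$.}
\end{equation}
Indeed, such a sequence tends to zero in $C([0,T];L^4)$, and $\partial_t(\sigma_n^{-3}h_n)\rightharpoonup0$ in $L^2L^{3/2}$. Hence $\mathcal B\,\partial_t(\sigma_n^{-3}h_n)\rightharpoonup0$ in $L^2(\Omega_T)$. The claim follows from \eqref{Mh} and the strong convergence of $\vv_n$. It also holds along any subsequence.

Apply \eqref{key} with $h_n=\sigma_n-\sigma$:
\[
\lambda\iQ\nabla\sigma_n\cdot\nabla(\sigma_n-\sigma)+\iQ W'(\sigma_n)(\sigma_n-\sigma)\to0 .
\]
The last integrand is at least $W(\sigma_n)-W(\sigma)-\frac{C_1}2|\sigma_n-\sigma|^2$. By Fatou's lemma, the lower limit of its integral is nonnegative. Therefore $\sigma_n\to\sigma$ and $c_n\to c$ in $L^2H^1$.

\emph{The measures.} Along a subsequence, the positive and negative parts of $\Phi'(c_n)$ converge weakly-$*$ as measures on $\overline{\Omega_T}$:
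\[
(\Phi'(c_n))^\pm\overset*\rightharpoonup(\Phi'(c))^\pm+\xi^\pm .
\]
Fatou's lemma shows that $\xi^\pm\ge0$. We can now pass to the limit in \eqref{S}, using \eqref{Lweak}, and we obtain (ii).

To prove (iii), fix $\vartheta\in C^1([-1,1])$ equal to $1$ near $1$ and to $0$ near $-1$. Set
\[
A_{n,j}=\iQ\Phi'(c_n)\vartheta(c_n)(c_n-\zeta_j).
\]
Write $c_n-\zeta_j=(c_n-1)+(1-\zeta_j)$. The function $\Phi'(r)\vartheta(r)(r-1)$ is $o(|\Phi'(r)|)$ at $\pm1$, so its composition with $c_n$ is equi-integrable. The function $\Phi'\vartheta-(\Phi')^+$ is bounded and continuous. Hence
\begin{equation}\label{Anj}
\lim_{n\to\infty}A_{n,j}=\iQ\Phi'(c)\vartheta(c)(c-\zeta_j)+\int(1-\zeta_j)\,d\xi^+ .
\end{equation}
Choose increasing indices $n=n(j)$ for which $A_{n(j),j}$ is within $1/j$ of this limit. Put $h_j=\frac\beta2\sigma_n\vartheta(c_n)(c_n-\zeta_j)$. This sequence is bounded in $Y$. It tends to zero in $L^2H^1$, because $c_n$ and $\zeta_j$ are bounded and converge to $c$ in that space. By \eqref{Wid},
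\[
\iQ M_nh_j=\lambda\iQ\nabla\sigma_n\cdot\nabla h_j+A_{n,j}-\beta\iQ\rho_n\Phi(c_n)\vartheta(c_n)(c_n-\zeta_j).
\]
The left side tends to zero by \eqref{key}, and so does the first term on the right. The last term tends to zero because $\Phi(c_n)$ is equi-integrable, by Remark \ref{rem:A} and Lemma \ref{lem:dual}. Thus $A_{n(j),j}\to0$. The first term on the right of \eqref{Anj} tends to zero by dominated convergence. This proves (iii) for $\xi^+$. The argument for $\xi^-$ is symmetric.

\emph{The Navier condition.} Lemma \ref{lem:H2} and \eqref{GN} bound $c_n$ in $L^2H^2$. Suppose that \eqref{strong} holds, and let $u_n=(\Phi(c_n)+C_0)^{1/2}$. Then $|\nabla u_n|^2\le C(\Phi''(c_n)+C_0)|\nabla\sigma_n|^2$. By \eqref{unif} and Lemma \ref{lem:H2}, $u_n$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(\Omega_T)$. So $\Phi'(c_n)$ is bounded in $L^{5/(3s)}(\Omega_T)$, and $5/(3s)>1$. Vitali's theorem gives $\xi^\pm=0$. \qed

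\subsubsection{Degenerate mobility: proof of Theorem \ref{thm:deg}}
By Lemma \ref{lem:H2} and \eqref{GN}, $c_n$ is bounded in $L^2H^2$ and $\nabla c_n$ is bounded in $L^4(\Omega_T)$. The Aubin--Lions lemma gives
\begin{equation}\label{convc}
\nabla c_n\to\nabla c\ \text{ in }L^3(\Omega_T),\qquad\mathcal L(c_n)\rightharpoonup\mathcal L(c)\ \text{ in }L^2(\Omega_T),\qquad\partial_\nn c=0 .
\end{equation}
Write $\mathcal R_n$ for the functional $\mathcal R$ formed from $(\vv_n,c_n)$. If $\ww\in\mathcal S$ is solenoidal, \eqref{S} reduces to
\begin{equation}\label{soln}
\mathcal R_n(\ww)=-\iQ\mathbf r_{1,n}\cdot\ww .
\end{equation}
Next take $\ww_n=m(c_n)\ph$ in \eqref{S}, with $\ph\in\mathcal S$. We integrate by parts in the terms with $\mu_n$ and $\Phi'(c_n)$. For the latter, we first truncate $c_n$ in the argument of $\Phi'$, and then use that $\Phi'(c_n)\in L^2(\Omega_T)$ and that $m\Phi''$ is bounded. The result is
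\begin{multline}\label{fluxn}
\iQ\frac{m(c_n)}{\sqrt{m_n}}\widehat\JJ_n\cdot\ph=\beta\mathcal R_n(\ww_n)+\beta\iQ\mathbf r_{1,n}\cdot\ww_n\\
-\iQ(m\Phi'')(c_n)\nabla c_n\cdot\ph-\iQ\mathcal L(c_n)\diver\ww_n .
\end{multline}
With $D_t$ taken along $\vv_n$, the inertial part of $\mathcal R_n(\ww_n)$ is computed from
\begin{equation}\label{Dtw}
\rho_nD_t\ww_n=\beta^{-1}m'(c_n)\big(\diver\vv_n-2\gamma_n\sigma_n^{-1}M_n\big)\ph+\rho_nm(c_n)D_t\ph .
\end{equation}

\emph{Strong convergence of $\vv_n$.} We have no bound on the pressure, so we use \eqref{soln} and \eqref{fluxn} together. Let $\mathbb P$ be the Leray projection. By \eqref{soln} and Lemma \ref{lem:cpt},
\[
\mathbb P(\rho_n\vv_n)\to\mathbb P(\rho\vv)\quad\text{in }L^2(\Omega_T).
\]
By \eqref{unif}, \eqref{convc}, \eqref{fluxn} and \eqref{Dtw}, the derivative of $\iO m(c_n)\rho_n\vv_n\cdot\ph$ is bounded in $L^1(0,T)$ for each $\ph\in C_c^\infty(\Omega)$. Also, $m(c_n)\rho_n\vv_n$ is bounded in $L^2W^{1,3/2}$. By Lemma \ref{lem:cpt} it converges in $L^2(\Omega_T)$. Hence $\vv_n\to\vv$ in measure on $\{|c|<1\}$.

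On $\{|c|=1\}$ we have $m_n\to0$ a.e. Since $\vv_n$ is bounded in $L^{10/3}(\Omega_T)$, it follows that
\[
\sqrt{m_n}\,\rho_n\vv_n\to\sqrt{m(c)}\,\rho\vv\quad\text{in }L^2(\Omega_T).
\]
By \eqref{vol}, the field $\vv_n+\beta\JJ_n$ lies in the range of $\mathbb P$. Therefore
\[
\iQ\rho_n|\vv_n|^2=\iQ\mathbb P(\rho_n\vv_n)\cdot(\vv_n+\beta\JJ_n)-\beta\iQ\sqrt{m_n}\,\rho_n\vv_n\cdot\widehat\JJ_n\ \longrightarrow\ \iQ\rho|\vv|^2 ,
\]
because each integrand is the product of a strongly and a weakly convergent sequence. Thus $\vv_n\to\vv$ in $L^2(\Omega_T)$.

\emph{The limit equations.} Identity \eqref{sol} now follows from \eqref{soln}. In \eqref{fluxn}, the factor $m(c_n)/\sqrt{m_n}$ converges boundedly a.e.\ to $\sqrt{m(c)}$. By \eqref{convc}, $\ww_n\to m(c)\ph$ in $L^3W^{1,3}$. This handles the viscous term, the capillary term and the term with $\mathcal L(c_n)$. The inertial term converges by \eqref{Dtw} and the strong convergence of $\vv_n$. The term with $m\Phi''$ converges because this function is continuous on $[-1,1]$. We obtain \eqref{flux}. \qed

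\section{Pressure impulses}
The logarithmic potential is finite at $c=\pm1$, so inertia can drive a region into a pure state at nonzero speed. The next theorem shows that a pressure impulse must then occur. A \emph{weak solution} here means an admissible triple together with $\mu$ and $\xi^\pm$ satisfying (i) and (ii) of Theorem \ref{thm:pos}.

\begin{thm}\label{thm:imp}
Let $\Phi$ be given by \eqref{log}, let $\nu$, $\eta$ and $m>0$ be constant, and take either boundary condition.
\begin{itemize}
\item[(i)] There are smooth data satisfying \textbf{A4}, with $\ff=0$, for which every weak solution has $\xi\ne0$.
\item[(ii)] There are $T_*>0$, a force $\ff\in\bigcap_{r<\infty}L^r(0,T_*;L^\infty)$ and a solution of \eqref{LT} which is smooth on $\overline\Omega\times[0,T_*)$ and satisfies $|c|<1$ there, with the following property. For every weak solution that continues it beyond $T_*$, the measure $\xi$ charges $\Omega\times\{T_*\}$.
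\end{itemize}
\end{thm}
\begin{proof}
Let $B$ be a ball with centre $x_0$ and radius $R$, with $\overline B\subset\Omega$. Let $\rho_*=(\alpha+\beta)^{-1}$ be the minimal density. Choose $\mathbf b\in C_c^\infty(\Omega)$ with $\diver\mathbf b=1$ near $\overline B$. Choose $d\in C^\infty(\overline\Omega)$ with $0\le d<(\alpha-\beta)^{-1}-\rho_*$, vanishing exactly on $\overline B$ and constant near $\partial\Omega$. We also require $d=\exp(-1/(|x-x_0|^2-R^2))$ just outside $B$. Set
\[
\rho=\rho_*+d+(T_*-t)\diver\mathbf b,\qquad\vv=\mathbf b/\rho,\qquad c=(\rho^{-1}-\alpha)/\beta .
\]
These functions are smooth up to $t=T_*$. They satisfy the continuity equation and the boundary conditions. If $T_*$ is small, then $|c|<1$ for $0\le t<T_*$.

Define $\mu$ by $\beta m\Delta\mu=\diver\vv$, $\partial_\nn\mu=0$ and $\bar\mu=0$. Then define $p$ by \eqref{LT}$_4$ and $\ff$ by \eqref{LT}$_1$. The only term of $\ff$ that can be unbounded is a bounded multiple of $\nabla\Phi'(c)$, and only near $\overline B$. There $|\nabla d|\le Cd\log^2d$, so
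\[
|\nabla\Phi'(c)|\le C\,\frac{|\nabla d|}{d+T_*-t}\le C\big(1+\log^2(T_*-t)\big).
\]
Hence $\ff$ has the stated integrability.

Consider a weak solution that continues this one. Fix $0\le\phi\in C_c^\infty(B)$ with $\phi\not\equiv0$, and let $y(t)=\iO\rho\vv\cdot\nabla\phi$. For $t<T_*$ we have $y(t)=-\iO\phi<0$. By \eqref{mom}, $y$ has bounded variation, and
\[
y(T_*+)-y(T_*-)=-\beta^{-1}\int_{B\times\{T_*\}}\Delta\phi\,d\xi .
\]
On the other hand, $\rho\ge\rho_*$ everywhere and $\rho(T_*)=\rho_*$ in $B$. The continuity equation gives, for $t>T_*$,
\[
\int_{T_*}^ty=\iO(\rho(t)-\rho_*)\phi\ge0 .
\]
Thus $y(T_*+)\ge0$, and the jump is not zero. This proves (ii).

For (i), take $(\vv(T_*),c(T_*))$ as initial data and $\ff=0$. The same argument applies at $t=0$, with $\iO\rho_0\vv_0\cdot\nabla\phi<0$ in place of the left limit.
\end{proof}

\section{Conclusion}
In the variable $\rho^{-1/2}$, the Lowengrub--Truskinovsky model admits the Allen--Cahn regularization of \cite{ACGR}. Dividing the momentum equation by the density gives estimates for the dual variable that do not depend on the regularization. This yields global weak solutions for the square-gradient energy in three dimensions, for positive and for degenerate mobilities. For the logarithmic potential and a positive mobility, the pressure must be allowed to contain a measure on the pure phases.

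Three questions are not settled here. We do not know whether an impulse can form at a positive time when $\ff=0$. Theorem \ref{thm:deg} and the criterion \eqref{strong} rely on Lemma \ref{lem:H2}, which we have proved only for the Navier condition. Finally, we have not studied weak--strong uniqueness.

\end{document}
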